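\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Deep Zero Approach to Sums of Products of Powers
  of Sparse Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  As a step toward the real $\tau$-conjecture, Koiran, Portier and
  Tavenas proved that a nonzero sum of $k$ products of powers of $m$
  polynomials, each with at most $t$ monomials, has at most
  $4ktm+4(\e(1+t))^{mk^2/2}$ real roots, whatever the powers are.

  We give a self-contained proof of this theorem, real exponents
  included, in about one page. It rests on Rolle's theorem and linear
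  algebra. It uses no identity between Wronskians, no Wronskian test for
  linear independence, and no expansion of the derivatives of a power.

  Independently, we give a short proof of the general inequality between
  the zeros of a sum and those of its Wronskians on which the original
  argument was based.
\end{abstract}

\section{Introduction}

One possible route to a superpolynomial lower bound on the circuit
complexity of the permanent goes through counting real roots.
Koiran~\cite{Koi11} showed that such a lower bound follows from the
\emph{real $\tau$-conjecture}. This conjecture predicts that a nonzero
sum of $k$ products of $m$ univariate polynomials, each with at most $t$
monomials, has only $(kmt)^{O(1)}$ real roots.

Grenet, Koiran, Portier and Strozecki~\cite{GKPS11} singled out the case
where all the products are built from the same $m$ polynomials, raised
to arbitrary powers:
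\begin{equation}\label{eq:f}
  f=\sum_{i=1}^k a_ig_i,\qquad g_i=\prod_{j=1}^m f_j^{\alpha_{i,j}}.
\end{equation}
For these sums, Khovanski\u{\i}'s theory~\cite{Kh91} gives a bound
exponential in $t$, and~\cite{GKPS11} gives $t^{O(m2^k)}$. Koiran,
Portier and Tavenas~\cite[Theorem~12]{KPT15} then obtained the bound
\begin{equation}\label{eq:KPT}
  4ktm+4\bigl(\e(1+t)\bigr)^{mk^2/2},
\end{equation}
which also holds for real exponents on an interval where the $f_j$ are
positive. This is the theorem that we prove again here
(Theorem~\ref{thm:main}).

The proof in~\cite{KPT15} works with the Wronskians
\[
  W_s=W(g_1,\ldots,g_s)
     =\det\bigl(g_i^{(r)}\bigr)_{1\le i\le s,\ 0\le r<s}
\]
and has three parts. First, the zeros of $f$ are bounded in terms of the
zeros of the $W_s$. This adapts an inequality of Voorhoeve and van der
Poorten~\cite{VP75}, and uses a formula of Frobenius together with a case
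analysis on multiplicities. Second, B\^ocher's theorem~\cite{Bo00}
ensures that no $W_s$ is identically zero. Third, $W_s$ is factored by
means of a Fa\`a di Bruno type expansion, and the monomials of the
resulting differential polynomial are counted. For polynomials of low
degree, later papers~\cite{MR23,EHT24,BKLNZ26} have a shorter form of the
third part, but they still rely on versions of the first two.

Our main tool is the set of points where some nontrivial combination of
$g_1,\ldots,g_s$ vanishes to order $s$. Dividing by $g_1$ and
differentiating shifts the index $s$ of these sets by one. This is a
statement about orders of vanishing, so it needs no determinant. Moreover,
the induction that it supports can be run without knowing beforehand that
the sets are finite. One short induction thus replaces both of the first
two parts. It loses a factor of order $k$, which~\eqref{eq:KPT} easily
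absorbs. Orders of vanishing can also be measured with the operator
$f_1\cdots f_m\,\frac{d}{dx}$ in place of $\frac{d}{dx}$, and this reduces
the third part to a one-line recurrence. The only other tool is
Descartes' rule in its weakest form.

\begin{lemma}[Weak rule of signs]\label{lem:Descartes}
  A nonzero real polynomial with at most $T$ monomials has at most $2T-1$
  distinct real roots.
\end{lemma}

Indeed, dividing by the lowest monomial and differentiating removes one
term, so by Rolle's theorem there are at most $T-1$ roots on each side of
$0$.

Several ideas below come from earlier work. Theorem~\ref{thm:deep} is a
variant of P\'olya's criterion~\cite{Pol22}, which is Theorem~7
in~\cite{KPT15}. There it is proved by the same division and
differentiation, but through two Wronskian identities and under the
assumption that no $W_s$ vanishes. Cutting the line into intervals where
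this criterion applies is the idea of~\cite[Theorem~8]{KPT15}. The term
``deep zero'', and the view of the zeros of a Wronskian as deep zeros, are
taken from Dyakonov~\cite{Dya12}. The operator $P\frac{d}{dx}$ is used by
Mousseau~\cite{Mou26}, with $P=x(ax+b)$, to bound intersection
multiplicities. The set of exponents $B$ in Lemma~\ref{lem:sparse} already
appears in~\cite{GKPS11}. Our contribution is the simplification of the
proof; the order of growth in $t$ is the one that the argument
of~\cite{KPT15} gives.

Section~\ref{sec:deep} contains the induction, and Section~\ref{sec:app}
applies it to the sums~\eqref{eq:f}. These two sections form the complete
proof of~\eqref{eq:KPT}. The rest of the paper is not needed for it. In
Section~\ref{sec:improved} we give a short proof of the general inequality
of~\cite{KPT15} and recover their bound for polynomials of low degree.
Section~\ref{sec:opt} answers their question about sharpening that
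inequality.

\section{Deep zeros and an upper bound}\label{sec:deep}

All intervals have nonempty interior and may be unbounded. We write
$Z_I(u)$, or $Z(u)$, for the number of distinct zeros of $u$ in $I$. A
linear combination is \emph{nontrivial} if its coefficients, which are
real constants, are not all zero.

A smooth function $u$ \emph{vanishes to order $s$} at $x$ if
$u(x)=\cdots=u^{(s-1)}(x)=0$; further derivatives are allowed to vanish
too. By Leibniz's rule, this property is unchanged when $u$ is multiplied
or divided by a smooth function that is nonzero at $x$.

\begin{definition}\label{def:deep}
  Let $g_1,\ldots,g_k$ be smooth functions on an interval. For
  $1\le s\le k$, the set $E_s=E_s(g)$ of \emph{deep zeros of order $s$}
  consists of the points at which some nontrivial combination of
  $g_1,\ldots,g_s$ vanishes to order $s$.
\end{definition}

\begin{theorem}\label{thm:deep}
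  Let $g_1,\ldots,g_k$ be smooth and linearly independent on an interval
  $J$. Assume that each $E_s$ is either empty or equal to $J$. Then every
  $E_s$ is empty, and every nontrivial combination of the $g_i$ has at
  most $k-1$ zeros in $J$.
\end{theorem}

\begin{proof}
  The set $E_1$ is the zero set of $g_1$. By independence it is not $J$,
  so it is empty. This settles the case $k=1$, and we continue by
  induction on $k$.

  Put $\partial u=(u/g_1)'$ and $h_i=\partial g_{i+1}$ for $1\le i<k$. The
  kernel of $\partial$ is $\R g_1$, so the $h_i$ are linearly independent.
  Fix $x\in J$ and $1\le s<k$. Since $g_1(x)\ne0$, each combination of
  $h_1,\ldots,h_s$ equals $\partial u$ for exactly one combination $u$ of
  $g_1,\ldots,g_{s+1}$ with $u(x)=0$. This $u$ vanishes to order $s+1$ at
  $x$ if and only if $\partial u$ vanishes to order $s$ there. Hence
  \[
    E_s(h)=E_{s+1}(g).
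  \]
  The induction hypothesis therefore applies to the $h_i$, and all these
  sets are empty.

  Now let $u$ be a nontrivial combination of the $g_i$. If $u$ is a
  multiple of $g_1$, it has no zero. Otherwise $\partial u$ is a
  nontrivial combination of the $h_i$ and has at most $k-2$ zeros. By
  Rolle's theorem, $u/g_1$ has at most $k-1$.
\end{proof}

\section{Application to sparse polynomials}\label{sec:app}

Let $k,m,t\ge1$, and let $f_1,\ldots,f_m$ be real polynomials with at most
$t$ monomials each. We consider $f$ and $g_1,\ldots,g_k$ as
in~\eqref{eq:f}, with $a_i\in\R$, on an interval $I$ and under one of two
assumptions:
\begin{enumerate}
\item[(a)] $I=\R$ and the $\alpha_{i,j}$ are nonnegative integers;
\item[(b)] the $f_j$ are positive on $I$ and the $\alpha_{i,j}$ are real.
\end{enumerate}
In both cases the $g_i$ are analytic on $I$. We put $P=f_1\cdots f_m$.

\subsection{Deep zeros of products of powers}

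\begin{lemma}\label{lem:sparse}
  For each $s\le k$ there is a polynomial $\Delta_s$, possibly zero, with
  at most $t^{m\binom s2}$ monomials and the following property: a point
  $x\in I$ with $P(x)\ne0$ lies in $E_s$ if and only if $\Delta_s(x)=0$.
\end{lemma}

\begin{proof}
  We work where $P\ne0$, so that no $g_i$ vanishes. Let $Du=Pu'$. Then
  $Dg_i=L_ig_i$ with $L_i=\sum_j\alpha_{i,j}f_j'\prod_{l\ne j}f_l$. Hence
  $D^rg_i=Q_{i,r}\,g_i$ for the polynomials defined by
  \begin{equation}\label{eq:rec}
    Q_{i,0}=1,\qquad Q_{i,r+1}=PQ_{i,r}'+L_iQ_{i,r}.
  \end{equation}
  Set $\Delta_s=\det(Q_{i,r})_{1\le i\le s,\ 0\le r<s}$.

  A function $u$ vanishes to order $r+1$ at $x$ if and only if $u(x)=0$
  and $Du$ vanishes to order $r$ at $x$. So $\sum_{i\le s}c_ig_i$ vanishes
  to order $s$ at $x$ if and only if
  \[
    \sum_{i\le s}c_i\,g_i(x)\,Q_{i,r}(x)=0\qquad(0\le r<s).
  \]
  This system has a nonzero solution $c$ exactly when $\Delta_s(x)=0$.

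  To count monomials, let $B$ be the set of integers $e_1+\cdots+e_m-1$,
  where $e_j$ is an exponent occurring in $f_j$. Thus $|B|\le t^m$. Say
  that a polynomial has \emph{weight $n$} if each of its exponents is a
  sum of $n$ elements of $B$, with repetitions allowed. Each of the maps
  $Q\mapsto PQ'$ and $Q\mapsto L_iQ$ sends $x^n$ to a polynomial with
  exponents in $n+B$. By~\eqref{eq:rec}, $Q_{i,r}$ has weight $r$. Weights
  add under multiplication, so $\Delta_s$ has weight
  $0+1+\cdots+(s-1)=\binom s2$ and at most $|B|^{\binom s2}$ monomials.
\end{proof}

\subsection{The number of real roots}

\begin{theorem}\label{thm:main}
  Assume \textup{(a)} or \textup{(b)}. If $f$ is not identically zero on
  $I$, then
  \[
    Z_I(f)\ \le\ 2kmt+2k^2\,t^{m\binom k2}
          \ \le\ 4ktm+4\bigl(\e(1+t)\bigr)^{mk^2/2}.
  \]
\end{theorem}

\begin{proof}
  If some $f_j$ is the zero polynomial, delete the terms with
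  $\alpha_{i,j}>0$ and replace $f_j$ by $1$. The bound increases with $k$,
  so we may also take $k$ minimal. Then the $g_i$ are linearly independent
  on $I$ and, being analytic, on every subinterval.

  Let $\Upsilon$ be the set of all roots in $I$ of $f_1,\ldots,f_m$ and of
  those $\Delta_s$ that are not the zero polynomial. By
  Lemma~\ref{lem:Descartes},
  \[
    |\Upsilon|+1\le 2mt+2k\,t^{m\binom k2}.
  \]
  The set $I\setminus\Upsilon$ consists of at most $|\Upsilon|+1$
  intervals. If $J$ is one of them, Lemma~\ref{lem:sparse} shows that
  $E_s\cap J$ is $J$ when $\Delta_s$ is the zero polynomial, and is empty
  otherwise. By Theorem~\ref{thm:deep}, $f$ has at most $k-1$ zeros in
  $J$. Hence
  \[
    Z_I(f)\le(k-1)(|\Upsilon|+1)+|\Upsilon|<k(|\Upsilon|+1),
  \]
  which gives the first inequality. The second holds because
  $2k^2\le4\e^{k^2/2}$ and $\binom k2\le k^2/2$.
\end{proof}

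\section{A sharper bound for general sums}\label{sec:improved}

The factor $k$ lost by cutting the interval matters when the $f_j$ have
low degree. It is avoided by the next result, which is Theorem~9
of~\cite{KPT15}. We put $W_0=1$.

\begin{theorem}\label{thm:add}
  Let $g_1,\ldots,g_k$ be any analytic functions on an interval $I$, and
  let $f=\sum_i a_ig_i$ with $a_k\ne0$. Then
  \[
    Z(f)\le k-1+Z(W_k)+Z(W_{k-1})+2\sum_{s=1}^{k-2}Z(W_s).
  \]
\end{theorem}

We follow the recursion of~\cite{VP75}, based on the classical
identity~\eqref{eq:Frob} of Frobenius. The following lemma takes the place
of the analysis of poles and multiplicities in~\cite{KPT15}.

\begin{lemma}\label{lem:two}
  If $u$ and $v$ are differentiable on $I$, then
  $Z(u)\le1+Z(v)+Z(u'v-uv')$.
\end{lemma}

\begin{proof}
  Assume that the right side is finite. The zeros of $v$ cut $I$ into at
  most $1+Z(v)$ intervals. On each of them, by Rolle's theorem for $u/v$,
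  the function $u$ has at most one more zero than $u'v-uv'$. Any remaining
  zero of $u$ is a zero of $v$, and hence of $u'v-uv'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
  We may assume that every $Z(W_s)$ is finite. Let $R_0u=u$ and
  $R_su=W(g_1,\ldots,g_s,u)$. For $1\le s<k$ we have
  \begin{equation}\label{eq:Frob}
    W_s\,(R_{s-1}u)'-W_s'\,R_{s-1}u=W_{s-1}\,R_su.
  \end{equation}
  Indeed, both sides are linear in $u,u',\ldots,u^{(s)}$, the coefficient
  of $u^{(s)}$ is $W_sW_{s-1}$ in both, and both vanish for
  $u=g_1,\ldots,g_s$. The $s$ coefficients of their difference thus solve
  a homogeneous linear system with determinant $W_s$. They are zero
  wherever $W_s\ne0$, and so everywhere by continuity.

  Lemma~\ref{lem:two}, applied to $R_{s-1}f$ and $W_s$, now gives
  \[
    Z(R_{s-1}f)\le1+Z(W_s)+Z(W_{s-1})+Z(R_sf).
  \]
  We chain these inequalities for $s=1,\ldots,k-1$ and use
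  $R_{k-1}f=a_kW_k$.
\end{proof}

We can now recover the bound of~\cite[Theorem~13]{KPT15}.

\begin{corollary}
  In the setting of Theorem~\ref{thm:main}, if the $f_j$ have degree at
  most $d$, then $Z_I(f)\le\frac13k^3md+2kmd+k$.
\end{corollary}

\begin{proof}
  Make the same reductions as for Theorem~\ref{thm:main}. Minimality of
  $k$ gives $a_k\ne0$. Theorem~\ref{thm:deep}, applied on one of the
  intervals $J$ in that proof, shows that no $\Delta_s$ is the zero
  polynomial. By~\eqref{eq:rec} we have $\deg Q_{i,r}\le rmd$, so
  $\deg\Delta_s\le md\binom s2$. By Definition~\ref{def:deep}, the zero
  set of $W_s$ is $E_s$. Lemma~\ref{lem:sparse} therefore gives
  $Z(W_s)\le md+md\binom s2$. By Theorem~\ref{thm:add},
  $Z_I(f)\le k-1+2kmd+2md\binom{k+1}3$, and $\binom{k+1}3\le k^3/6$.
\end{proof}

\section{On the optimality of Theorem~\ref{thm:add}}\label{sec:opt}

Koiran, Portier and Tavenas ask at the end of~\cite{KPT15} whether the
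factor $2$ can be dropped, that is, whether
$Z(f)\le k-1+\sum_{s=1}^kZ(W_s)$ always holds. It does not. On
$I=\,]0,2\pi[$ take
\[
  f=3-4\cos5x,\qquad g_1=\sin4x,\qquad g_2=\cos4x,\qquad g_3=f-g_1-g_2.
\]
Then $W_1=\sin4x$ has $7$ zeros, while $W_2=-4$ and
\[
  W_3=-4(f''+16f)=-4(48+36\cos5x)
\]
have none. The proposed bound is $9$, but $f=g_1+g_2+g_3$ has $10$ zeros.
The substitution $x=\pi+2\arctan y$ preserves orders of vanishing, and
hence the number of zeros of each $W_s$. It turns this into an example on
the whole real line.

\end{document}
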